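\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Ver}{\operatorname{Ver}}
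\newcommand{\Fr}{\operatorname{Fr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\len}{\operatorname{length}}
\renewcommand{\tilde}{\widetilde}

\begin{document}

\begin{center}
{\Large On the generalized Greenberg conjecture for $p$-extensions\\[3pt]
ramified in a set of primes of density one}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a number field $k$ and a prime number $p$, the generalized Greenberg conjecture predicts that the unramified Iwasawa module of the compositum of all $\Zp$-extensions of $k$ is pseudo-null.
We prove that every number field has a finite solvable extension $F$, with a set $P$ of primes of density one, such that the conjecture holds for \emph{every} finite $p$-extension of $F$ unramified outside $P$.
Any CM-field of degree at least $4$ whose unramified Iwasawa module is trivial can serve as $F$.
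When $p$ is regular, we also show that every finite $p$-extension of $\Q$ satisfies the conjecture after explicit roots of unity are adjoined.
For $p=2$, this applies to all number fields constructible by ruler and compass.
No unproved conjecture is assumed.
\end{abstract}

\section{Introduction}\label{intro}

Let $p$ be a prime number and $k$ a number field with $r_2(k)$ complex places.
The $\Zp$-extensions of $k$ generate a field $\tilde{k}$, and $\Gal(\tilde{k}/k)\simeq\Zp^d$ with $r_2(k)+1\le d\le[k:\Q]$.
For an algebraic extension $\cK$ of $\Q$, we write $X(\cK)$ for the Galois group of its maximal unramified abelian pro-$p$ extension.
Greenberg \cite[Conjecture 3.5]{Greenberg} predicted that $X(\tilde{k})$ is pseudo-null over $\Zp[[\Gal(\tilde{k}/k)]]$, which means that its annihilator has height at least $2$.
This is the generalized Greenberg conjecture (GGC).

We recall some known cases.
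Minardi \cite{Minardi} proved the GGC for imaginary quadratic fields of class number prime to $p$.
Itoh \cite{Itoh} and Fujii \cite{Fujii2017} treated CM-fields in which $p$ splits completely, assuming that $p$ does not divide the class number and that the cyclotomic Iwasawa invariants of the maximal real subfield vanish.
From this, Fujii \cite{Fujii2022} obtained infinitely many abelian fields for which $X(\tilde{k})$ is nonzero and pseudo-null.
For $\Q(\mu_p)$ there are results of McCallum \cite{McCallum} and Sharifi \cite{Sharifi2008}, and further criteria are due to Bandini \cite{Bandini}, Nguyen Quang Do \cite{NQD}, and Yanagisawa \cite{Yanagisawa}.
Okano \cite{Okano} determined, for odd $p$ and under Leopoldt's conjecture, the CM-fields with $p$ totally split and $X(\tilde{k})=0$.
They have degree at most $6$, and he asked whether the ideas of his study could be applied to the GGC.

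These criteria impose strong arithmetic conditions on $k$ itself.
For Iwasawa's conjecture $\mu=0$ there is another source of examples, since the vanishing of the cyclotomic $\mu$-invariant of a totally imaginary field is inherited by all of its finite Galois $p$-extensions \cite{Iwasawa1973}.
Is the GGC also inherited by $p$-extensions?
Kleine \cite{Kleine} proved that a slightly stronger form of the GGC for a field implies the GGC for its normal $p$-extensions that are \emph{unramified outside $p$}.
Tame ramification is the essential difficulty.
By genus theory it produces arbitrarily large class groups, and the inertia groups above each tame prime may contribute a module of codimension one, which is exactly what the GGC excludes.

In this paper we show that these contributions disappear, for any number of primes at once, provided that the primes are taken from a fixed set of density one.
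We also construct suitable base fields above every number field.
The GGC itself remains open, since our method does not descend from these fields to their subfields.

\subsection{Main theorems}

By a \emph{$p$-extension} we mean a finite extension whose Galois closure has degree a power of $p$.
Our main theorem is the following.

\begin{thm}\label{main}
Let $p$ be any prime number and $k_0$ any number field.
There exist a $p$-extension $F$ of $k_0(\mu_p)$ and a set $P$ of primes of $F$, of natural density one and containing the primes above $p$, such that the GGC at $p$ holds for every $p$-extension of $F$ unramified outside $P$.
\end{thm}

It is the combination of two statements.
Put $Y(\cK):=X(\cK)/pX(\cK)$.
We say that $F$ satisfies the \emph{GGC modulo $p$} if $Y(\tilde{F})$ is pseudo-null over $\Fp[[\Gal(\tilde{F}/F)]]$.
This implies the GGC for $F$ (Lemma \ref{algebra}), and it holds if $X(\tilde{F})=0$.

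\begin{thm}\label{ascent}
Let $F$ be a number field that contains a CM-field of degree at least $4$ and satisfies the GGC modulo $p$.
Then there is a set $P$ of primes of $F$, of natural density one and containing the primes above $p$, such that the following hold for every $p$-extension $k/F$ unramified outside $P$.
\begin{itemize}
\item[{\rm(i)}] The field $k$ satisfies the GGC modulo $p$, and hence the GGC.
\item[{\rm(ii)}] The module $X(\cL)$ is pseudo-null over $\Zp[[\Gal(\cL/k)]]$ for every pro-$p$ $p$-adic Lie extension $\cL/k$ that contains $\tilde{F}$ and is unramified outside the primes above a finite subset of $P$.
\end{itemize}
\end{thm}

\begin{thm}\label{base}
For every number field $k_0$, some $p$-extension $F$ of $k_0(\mu_p)$ satisfies the hypotheses of Theorem \ref{ascent}.
\end{thm}

For regular primes, among which we count $2$ and $3$, there is a version with no exceptional primes.

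\begin{thm}\label{regular}
Let $p$ be regular, and put $m=3$, $7$, or $1$ according as $p=2$, $p=3$, or $p\ge5$.
Let $k$ be any $p$-extension of $\Q$.
Then the GGC at $p$ holds for $k(\mu_{mp^n})$ for every $n\ge2$ such that $p^n\nmid\ell^2-1$ for all primes $\ell\ne p$ ramified in $k$.
\end{thm}

\begin{rem}
In these theorems there is no restriction on the degree of $k$, on the number of ramified primes, or on the behavior of the primes above $p$.
Neither Leopoldt's conjecture nor $\mu=0$ is assumed.
The modules $X(\tilde{k})$ in Theorem \ref{ascent} need arbitrarily many generators, even when $[k:F]=p$ (Example \ref{large}).
\end{rem}

\begin{rem}
The following ideas come from earlier work.
Proposition \ref{climb} combines the Nakayama argument of \cite{Iwasawa1973} and \cite{Kleine} with the ascent through $\Zp$-extensions used in \cite{Minardi,Bandini,NQD}.
Tamely ramified Iwasawa modules are studied in \cite{IMO,Kataoka}, and Emsalem \cite{Emsalem} applied transcendence theory to Frobenius elements in $\Zp$-extensions.
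Independence of Frobenius elements also governs the ascent of $p$-rationality \cite{GJ,Movahhedi}.
There all the elements must be jointly independent, which bounds the number of tame primes; we need only \emph{pairwise} independence.
The proof of Theorem \ref{base} adapts the method of Ozaki \cite{Ozaki} and Hajir, Maire, and Ramakrishna \cite{HMR} for enlarging a field without enlarging its class group.
It uses cup products as in \cite{Sharifi2007} and a stabilization argument as in \cite{Fukuda}.
\end{rem}

\subsection{Organization of the paper}

In \S\ref{prelim} we reduce the GGC for a $p$-extension of $F$ to one condition on each tamely ramified prime and one condition on each pair of such primes.
In \S\ref{density} we prove Theorem \ref{ascent}.
The first condition is obtained from Chebotarev's theorem, and the second mainly from the $p$-adic six exponentials theorem.
Theorems \ref{base} and \ref{regular} are proved in \S\ref{arbitrary} and \S\ref{reg}, respectively.
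Examples are collected in \S\ref{examples}.

\section{Preliminaries}\label{prelim}

\subsection{Notation}

From now on, the number fields denoted by $F$, $K$, and $L$ are totally imaginary, so that infinite primes play no role even when $p=2$.
The letter $S$ denotes the set of primes above $p$, and $Q$ a finite set of primes not above $p$.
We use the same letters for the sets of primes above them in an extension.
For $\Sigma\supset S$, let $G_\Sigma(K)$ be the Galois group of the maximal extension of $K$ unramified outside $\Sigma$, and let $\Cl_\Sigma(K)$ be the class group modulo the primes in $\Sigma$.
The absolute Galois group of $K$ is $G_K$, and the dimension of a vector space is over $\Fp$ unless stated otherwise.

Let $Y_Q(\cK)$ be the Galois group of the maximal elementary abelian $p$-extension of $\cK$ unramified outside $Q$.
Thus $Y_\emptyset(\cK)=Y(\cK)$ is a quotient of $Y_Q(\cK)$.

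Let $G$ be a pro-$p$ $p$-adic Lie group of dimension $n\ge2$, and let $R$ be either $\Lambda(G):=\Zp[[G]]$ or $\Omega(G):=\Fp[[G]]$.
An $R$-module $M$ is \emph{pseudo-null} if it is finitely generated and $\Ext^i_R(M,R)=0$ for $i=0,1$.
This agrees with the usual notion when $G\simeq\Zp^n$, and it is unchanged on passing to an open subgroup.

We use the following standard facts (see \cite{Venjakob,AB}).
There is an open normal uniform subgroup $G_0$ of $G$ such that the graded rings of $\Lambda(G_0)$ and $\Omega(G_0)$ with respect to their maximal ideals $\m$ are polynomial rings over $\Fp$, in $e=n+1$ and $e=n$ variables respectively.
The least $i$ with $\Ext^i_R(M,R)\neq0$ is the codimension of the support of the graded module of $M$.
Hence, for finitely generated $M$,
\begin{equation}\label{growth}
M\text{ is pseudo-null}\iff\len(M/\m^jM)=O(j^{e-2}).
\end{equation}
The length is a polynomial in $j$ for large $j$, so it suffices to test this on powers of $p$.

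\begin{lem}\label{algebra}
{\rm(i)} If $X$ is a compact $\Lambda(G)$-module and $X/pX$ is pseudo-null over $\Omega(G)$, then $X$ is pseudo-null over $\Lambda(G)$.

{\rm(ii)} Let $H$ be a closed normal subgroup of $G$ with $\Gamma:=G/H\simeq\Zp^d$, $d\ge2$.
If $Y$ is a compact $\Omega(G)$-module and $Y_H$ is pseudo-null over $\Omega(\Gamma)$, then $Y$ is pseudo-null over $\Omega(G)$.
\end{lem}

\begin{proof}
In both cases, finite generation follows from Nakayama's lemma.

(i) Since $p^j$ kills $X/\m^jX$, its length is at most $j\cdot\len(X/(pX+\m^jX))=O(j^{n-1})$. Apply (\ref{growth}).

(ii) Let $\Gamma_0$ be the image of $G_0$ in $\Gamma$, and put $G_i:=G_0^{p^i}$.
The image of $G_i$ is $\Gamma_0^{p^i}$, so the finite $p$-group $HG_i/G_i$ has order $O(p^{(n-d)i})$.
Nakayama's lemma for this group gives
\[
\dim Y_{G_i}\le|HG_i/G_i|\cdot\dim(Y_H)_{\Gamma_0^{p^i}}.
\]
In $\Omega(\Gamma_0)=\Fp[[T_1,\dots,T_d]]$, the ideal $(T_1^{p^i},\dots,T_d^{p^i})$ contains $(T_1,\dots,T_d)^{dp^i}$.
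So the last factor is $O(p^{(d-2)i})$, and $\dim Y_{G_i}=O(p^{(n-2)i})$.
Since $g-1\in\m^{p^i}$ for $g\in G_i$, the module $Y/\m^{p^i}Y$ is a quotient of $Y_{G_i}$.
Apply (\ref{growth}) again.
\end{proof}

\subsection{Theorems in class field theory and transcendence theory}

Let $\Sigma\supset S$ be a finite set of primes of $K$.
We recall the following from \cite[Chapter VIII]{NSW}.
The group $G_\Sigma(K)$ has $p$-cohomological dimension at most $2$, and
\[
H^1(G_\Sigma(K),\mu_p)=\{\alpha\in K^\times/K^{\times p}\mid \ord_v\alpha\equiv0 \bmod p\text{ for all }v\notin\Sigma\}.
\]
The local invariants give an exact sequence
\begin{equation}\label{H2}
0\to\Cl_\Sigma(K)/p\to H^2(G_\Sigma(K),\mu_p)\to\Fp^{\Sigma}\xrightarrow{\ \mathrm{sum}\ }\Fp\to0,
\end{equation}
and Tate's formula gives
\begin{equation}\label{Euler}
\sum_{i=0}^2(-1)^i\dim H^i(G_\Sigma(K),\mu_p)=-r_2(K).
\end{equation}
The functor $H^2(G_\Sigma(K),-)$ is right exact on $p$-primary modules.
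In particular, if $L/K$ is finite, Galois, and unramified outside $\Sigma$, then corestriction induces
\begin{equation}\label{codescent}
H^2(G_\Sigma(L),\mu_p)_{\Gal(L/K)}\simeq H^2(G_\Sigma(K),\mu_p).
\end{equation}
We put $V(K):=H^1(G_S(K),\mu_p)$.

\begin{lem}\label{Cheb}
Let $B\subset G_F$ be a closed set of Haar measure zero.
The primes of $F$ all of whose Frobenius elements in $G_F$ lie in $B$ have natural density zero.
\end{lem}

\begin{proof}
Given $\varepsilon>0$, there is a finite quotient of $G_F$ in which the image of $B$ has proportion less than $\varepsilon$.
By Chebotarev's theorem for this quotient, the upper density is at most $\varepsilon$.
\end{proof}

\begin{prop}[Six exponentials theorem; Lang \cite{Lang}, Serre \cite{Serre}]\label{six}
Let $x_1,x_2\in\Cp$ be linearly independent over $\Q$, and likewise $y_1,y_2,y_3\in\Cp$.
If all $x_iy_j$ lie in the disc of convergence of $\exp$, then at least one of the numbers $\exp(x_iy_j)$ is transcendental.
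\end{prop}

\subsection{Climbing up $p$-extensions}

Let $\cK/F$ be a $\Zp^d$-extension with group $\Gamma$, and put $\Omega:=\Omega(\Gamma)$.
We consider the following condition, which forces $d\ge2$.
\begin{itemize}
\item[(D)] The decomposition group in $\Gamma$ of every prime above $p$ has $\Zp$-rank at least $2$.
\end{itemize}

\begin{lem}\label{local}
Assume {\rm(D)}.
Let $W$ be the Galois group over $\cK$ of an elementary abelian pro-$p$ extension that is Galois over $F$.
Suppose that the inertia group in $W$ of each prime of $\cK$ above $p$ is finite.
Then these groups generate a pseudo-null $\Omega$-submodule of $W$.
The same holds with decomposition groups in place of inertia groups.
\end{lem}

\begin{proof}
For each $\p\in S$, choose a prime of $\cK$ above $\p$, and let $I_\p\subset W$ be the group in question.
It is stable under the decomposition group $D_\p\subset\Gamma$.
The submodule is a quotient of $\bigoplus_\p\Omega\otimes_{\Omega(D_\p)}I_\p$, whose Krull dimension is at most $\max_\p(d-\rank D_\p)\le d-2$.
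\end{proof}

\begin{prop}\label{climb}
Assume {\rm(D)}, and suppose that $Y_Q(\cK)$ is pseudo-null over $\Omega$.
Let $k/F$ be a $p$-extension and $\cL/k$ a pro-$p$ $p$-adic Lie extension containing $\cK$, both unramified outside $S\cup Q$.
Then $Y_Q(\cL)$ is pseudo-null over $\Omega(\Gal(\cL/k))$, and $X(\cL)$ is pseudo-null over $\Lambda(\Gal(\cL/k))$.
In particular, $k$ satisfies the GGC modulo $p$.
\end{prop}

\begin{proof}
Suppose first that $k=F$, and put $H:=\Gal(\cL/\cK)$.
Let $M/\cL$ be the extension with Galois group $Y_Q(\cL)_H$.
It is Galois over $F$.
Put $\cH:=\Gal(M/\cK)$ and $W:=H_1(\cH,\Fp)$.
The five-term sequence gives an exact sequence of $\Omega$-modules
\[
H_2(H,\Fp)\to Y_Q(\cL)_H\to W,
\]
whose first term is finite because $H$ is a compact $p$-adic Lie group.

Since $M/\cL$ is unramified above $p$, an inertia group above $p$ in $\cH$ embeds into $H$.
It is therefore topologically finitely generated, and its image in $W$ is finite.
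By Lemma \ref{local}, these images generate a pseudo-null submodule $W_0$.
Moreover, $W/W_0$ is a quotient of $Y_Q(\cK)$.
Hence $W$ and $Y_Q(\cL)_H$ are pseudo-null, and so is $Y_Q(\cL)$ by Lemma \ref{algebra}(ii).

In general, take a chain $F=k^{(0)}\subset\dots\subset k^{(t)}=k$ of cyclic extensions of degree $p$.
Each $k^{(i)}\cK/k^{(i)}$ is a $\Zp^d$-extension satisfying (D).
Apply the case just proved with base $k^{(i)}$ to the Lie extension $k^{(i+1)}\cK/k^{(i)}$.
By induction, $Y_Q(k\cK)$ is pseudo-null.
One more application, with base $k$, shows that $Y_Q(\cL)$ is pseudo-null.

The assertion on $X(\cL)$ follows from Lemma \ref{algebra}(i).
For the last assertion take $\cL=\tilde{k}$, which contains $k\cK$ and is unramified over $k$ outside $S$.
\end{proof}

\subsection{Narrowing down to one tame prime}

Now take $\cK=\tilde{F}$.
For $1\neq g\in\Gamma$, write $g=x^{p^a}$ with $x\notin\Gamma^p$, and put $\q(g):=(x-1)\Omega$.
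This is a prime ideal of height one.
Since $g-1=(x-1)^{p^a}$, it is the only prime of height at most one containing $g-1$.
We call $g,g'\in\Gamma$ \emph{independent} if they generate a $\Zp$-module of rank $2$.
For nontrivial $g$ and $g'$, this is equivalent to $\q(g)\ne\q(g')$.

For $v\nmid p$, let $\sigma_v\in\Gamma$ be the Frobenius element.
Its restriction to the cyclotomic $\Zp$-extension is nontrivial.
We call $v$ \emph{good} if $Y_{\{v\}}(\tilde{F})$ is pseudo-null.

\begin{prop}\label{pair}
Suppose that $F$ satisfies the GGC modulo $p$, that every $v\in Q$ is good, and that the $\sigma_v$ $(v\in Q)$ are pairwise independent.
Then $Y_Q(\tilde{F})$ is pseudo-null.
\end{prop}

\begin{proof}
We may assume that $Q\neq\emptyset$.
Let $J_v\subset Y_Q(\tilde{F})$ be the submodule generated by the inertia groups above $v$.
Each of these groups has order at most $p$, and the pro-$p$ group generated by $\sigma_v$ stabilizes it, hence acts trivially on it.
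Thus $J_v$ is a quotient of $\Omega/(\sigma_v-1)$.
In particular, $Y_Q(\tilde{F})$ is finitely generated.

Let $\q$ be a prime of $\Omega$ of height at most one.
By independence, we can choose $v\in Q$ such that $\sigma_{v'}-1\notin\q$ for all $v'\ne v$ in $Q$.
Then $(J_{v'})_\q=0$ for these $v'$.
Since $Y_Q(\tilde{F})/\sum_{v'\ne v}J_{v'}=Y_{\{v\}}(\tilde{F})$, we obtain $Y_Q(\tilde{F})_\q=Y_{\{v\}}(\tilde{F})_\q=0$.
\end{proof}

\section{The proof of Theorem \ref{ascent}}\label{density}

\subsection{Setting and preparation}

Let $E$ be a CM-field of class number $h$, and denote complex conjugation by a bar.
Class field theory and the $p$-adic logarithm give an isomorphism
\begin{equation}\label{log}
\Gal(\tilde{E}/E)\otimes_{\Zp}\Qp\simeq(E\otimes_\Q\Qp)/\Qp\log O_E^\times.
\end{equation}
Let $w$ be a prime of $E$ with $w^h=(\pi)$.
If $w\nmid p$, then $\sigma_w^h$ corresponds to $\log\pi$, once the sign of (\ref{log}) is suitably chosen.
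If $w\mid p$, then the $\Qp$-span of the decomposition group is spanned by $E_w$ and $\log\pi$; the $w$-component of $\log\pi$ is irrelevant here.

For a unit $\varepsilon$, the quotient $\varepsilon/\overline{\varepsilon}$ is a root of unity.
Hence the trace and the linear forms
\[
\lambda_\tau(x):=\tau(x-\overline{x})\qquad(\tau\colon E\hookrightarrow\Cp)
\]
are well defined on the right-hand side of (\ref{log}).

\begin{lem}\label{D}
If $F$ contains a CM-field $E$ of degree at least $4$, then $\tilde{F}/F$ satisfies {\rm(D)}.
\end{lem}

\begin{proof}
Since $\tilde{E}\subset\tilde{F}$, it suffices to treat $\tilde{E}/E$.
Let $w\mid p$.
If $w=\overline{w}$, take $0\ne x\in E_w$ with $\overline{x}=-x$.
The trace and the $\lambda_\tau$ show that the elements $1$ and $x$ of $E_w$ have independent images in (\ref{log}).

If $w\ne\overline{w}$, the $\lambda_\tau$ show that $E_w$ injects into (\ref{log}).
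This suffices unless $E_w=\Qp$.
In that case some $\tau$ induces a prime other than $w$ and $\overline{w}$.
Then $\lambda_\tau$ kills $E_w$, whereas $\lambda_\tau(\log\pi)=\log\tau(\pi/\overline{\pi})\neq0$, because $\tau(\pi/\overline{\pi})$ is a $p$-adic unit and not a root of unity.
\end{proof}

\subsection{The case of one prime}\label{one}

In this subsection we assume that $F$ satisfies the GGC modulo $p$ and that $\tilde{F}/F$ satisfies (D).
Put $\Gamma:=\Gal(\tilde{F}/F)\simeq\Zp^d$ and $\Omega:=\Omega(\Gamma)$, and write $\overline{g}$ for the image in $\Gamma$ of $g\in G_S(F)$.
Let $T:=\Omega\otimes\mu_p$, where $g$ acts on the first factor by multiplication by $\overline{g}^{\,-1}$.
A choice of generator of $\mu_p$ identifies $T$ with $\Omega$ as an $\Omega$-module.

A prime $v\nmid p$ with $Nv\not\equiv1\bmod p$ cannot ramify in a pro-$p$ extension of $F$, so it is good.
For the other primes we have the following test.

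\begin{lem}\label{test}
Let $Nv\equiv1\bmod p$, and let $\phi\in G_S(F)$ be a Frobenius element above $v$.
If $u(\phi)\notin\q(\sigma_v)$ for some continuous cocycle $u\colon G_S(F)\to T$, then $v$ is good.
\end{lem}

\begin{proof}
Let $Y'$ be the quotient of $Y_{\{v\}}(\tilde{F})$ by the decomposition groups above $p$.
These groups are cyclic of order at most $p$.
By Lemma \ref{local}, it suffices to show that $Y'$ is pseudo-null.

We have $Y'=\varprojlim Y'_L$, where $L$ runs over the finite subextensions of $\tilde{F}/F$, and $Y'_L$ is the Galois group of the maximal elementary abelian $p$-extension of $L$ that is unramified outside $v$ and totally split above $p$.
Consider the reciprocity map
\[
U_L:=\bigoplus_{w\mid v}O_{L_w}^\times/O_{L_w}^{\times p}\longrightarrow Y'_L.
\]
Its cokernel is a quotient of $Y(L)$.
By the global reciprocity law it kills the image of $V(L)$, since the symbols of an element of $V(L)$ at all other primes are trivial in $Y'_L$.

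Pass to the limit with respect to norms.
Shapiro's lemma identifies $\varprojlim V(L)\to\varprojlim U_L$ with the localization map
\[
H^1(G_S(F),T)\longrightarrow H^1_{\rm ur}(F_v,T)=T/(\phi-1)T=\Omega/(\sigma_v-1),\qquad[u]\longmapsto u(\phi).
\]
Thus $Y'$ is an extension of a quotient of $Y(\tilde{F})$ by a quotient of $\Omega/(\sigma_v-1,u(\phi))$.
Both are pseudo-null.
\end{proof}

\begin{prop}\label{good}
The good primes have natural density one.
\end{prop}

\begin{proof}
Let $G'$ and $N$ be the subgroups of $G_S(F)$ fixing $F(\mu_p)$ and $\tilde{F}(\mu_p)$, respectively.
Then $G'/N=\Gamma$, and $N$ acts trivially on $T$.

We first find a cocycle that is nonzero on $N$.
The complex $R\Gamma(G_S(F),T)$ is perfect over $\Omega$, and its derived tensor product with $\Fp$ is $R\Gamma(G_S(F),\mu_p)$ (see \cite[Proposition 1.6.5]{FK}).
Its cohomology lies in degrees $0,1,2$.
By (\ref{Euler}), the $\Omega$-rank of $H^1(G_S(F),T)$ is therefore at least $r_2(F)>0$.
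Fix a cocycle $u$ whose class is not torsion.
If $u$ vanished on $N$, it would factor through an abelian group.
We would then have $(\tau-1)u(g)=(g-1)u(\tau)$ for all $g$ and $\tau$, and taking $\tau\in G'\setminus N$ would show that its class is torsion.
Hence $J:=u(N)\ne0$.
Since $u|_N$ is a continuous $G'$-equivariant homomorphism, $J$ is an ideal of $\Omega$.

Define
\[
B:=\{g\in G'\mid\overline{g}\in x^{\Zp}\text{ and }u(g)\in(x-1)\Omega\text{ for some }x\in\Gamma\setminus\Gamma^p\}.
\]
This set is closed, being a projection of the compact set of all
\[
(g,x,a,\omega)\in G'\times(\Gamma\setminus\Gamma^p)\times\Zp\times\Omega
\quad\text{with}\quad\overline{g}=x^a,\quad u(g)=(x-1)\omega.
\]
By Lemma \ref{test}, if $v\nmid p$ is not good, then all its Frobenius elements lie in $B$.
By Lemma \ref{Cheb}, it remains to show that $B$ has measure zero.

Only finitely many primes of height one contain $J$.
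Hence the $\gamma\in\Gamma$ with $\gamma=1$ or $J\subset\q(\gamma)$ lie in finitely many subgroups of rank one.
They form a null set, as $d\ge2$.
Take any other $\gamma$, and a lift $g\in G'$.
For $n\in N$ we have $u(ng)=u(n)+u(g)$, so $ng\in B$ if and only if $u(n)\equiv-u(g)\bmod\q(\gamma)$.
The image of $u\colon N\to\Omega/\q(\gamma)$ is a nonzero ideal of an infinite domain, and is therefore infinite.
Thus every fiber of this homomorphism has measure zero in $N$.
Fubini's theorem now shows that $B$ has measure zero.
\end{proof}

\subsection{The case of two primes}

\begin{prop}\label{indep}
Let $E$ be a CM-field, and let $w\neq w'$ be primes of $E$ not above $p$, with $w\ne\overline{w}$.
Assume one of the following:
\begin{itemize}
\item[{\rm(i)}] $w$ and $w'$ lie above the same prime number;
\item[{\rm(ii)}] there is a CM-subfield $E_0\subset E$ of degree at least $4$ in which the prime below $w$ has local degree one over $\Q$.
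\end{itemize}
Then $\sigma_w$ and $\sigma_{w'}$ are independent in $\Gal(\tilde{E}/E)$.
\end{prop}

\begin{proof}
Write $w^h=(\pi)$ and $w'^h=(\pi')$, and suppose that the two elements are not independent.
By (\ref{log}), there is $t\in\Qp$ such that
\begin{equation}\label{relation}
\log N_{E/\Q}\pi'=t\log N_{E/\Q}\pi,\qquad
\log\tau(\pi'/\overline{\pi'})=t\log\tau(\pi/\overline{\pi})\quad\text{for all }\tau.
\end{equation}
Suppose that $t=a/b$ with $a,b\in\Z$ and $b>0$.
A $p$-adic unit with logarithm zero is a root of unity.
So the first relation gives $(Nw')^b=(Nw)^a$, whence $a>0$, and the second gives the equality of ideals $(w'/\overline{w'})^b=(w/\overline{w})^a$.
As $w\ne\overline{w}$, this forces $w=w'$, a contradiction.
Hence $t\notin\Q$.
This settles case (i), in which the first relation shows that $t\in\Q$.

In case (ii), put $\pi_0:=N_{E/E_0}\pi$.
It generates a power of a prime of local degree one.
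So, for each embedding $\tau$ of $E_0$, a prime of $\overline{\Q}$ dividing $\tau\pi_0$ divides $\tau'\pi_0$ for no other embedding $\tau'$.
Hence the conjugates of $\pi_0$ are multiplicatively independent.
Choose embeddings $\tau_1,\tau_2$ of $E_0$ that differ on its maximal real subfield.
Then
\[
y_1:=\log\tau_1(\pi_0/\overline{\pi_0}),\qquad
y_2:=\log\tau_2(\pi_0/\overline{\pi_0}),\qquad
y_3:=\log N_{E_0/\Q}\pi_0
\]
are linearly independent over $\Q$.
Summing (\ref{relation}) over the extensions of $\tau_1$ and of $\tau_2$, we see that all $y_j$ and $ty_j$ are logarithms of algebraic $p$-adic units.
After the $y_j$ are multiplied by a large power of $p$, the six numbers $\exp(y_j)$ and $\exp(ty_j)$ are defined and algebraic.
This contradicts Proposition \ref{six} with $x_1=1$ and $x_2=t$.
\end{proof}

Two primes of $F$ above the same prime of $E$ cannot be distinguished in this way, so we need one more lemma.
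We say that a prime has \emph{degree one} if its local degree over $\Q$ is one.

\begin{lem}\label{conjugate}
Let $\mathcal{B}$ be the set of primes $v\nmid p$ of $F$ of degree one for which there is a prime $v'\neq v$ of degree one, above the same prime number, such that $\sigma_v$ and $\sigma_{v'}$ are not independent in $\Gamma=\Gal(\tilde{F}/F)$.
Then $\mathcal{B}$ has natural density zero.
\end{lem}

\begin{proof}
Let $\varphi\colon G_F\to\Gamma$ be the projection, and let $\tau$ run over representatives of the nontrivial cosets in $G_\Q/G_F$.
Consider the homomorphisms
\[
\psi_\tau\colon G_F\cap\tau G_F\tau^{-1}\longrightarrow\Gamma,\qquad
g\longmapsto\varphi(g)\varphi(\tau^{-1}g\tau)^{-1}.
\]
We claim that $\psi_\tau\ne1$.
The group $G_\Q$ acts by conjugation on $\mathcal{V}:=\varinjlim_U\Hom(U,\Qp)$, where $U$ runs over its open subgroups and the homomorphisms are continuous.
We have $\mathcal{V}^U=\Hom(U,\Qp)$.
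If $\psi_\tau=1$, then $\tau$ fixes $\mathcal{V}^{G_F}$ pointwise.
Hence $\Hom(G_F,\Qp)=\Hom(G_{F_0},\Qp)$, where $F_0\subsetneq F$ is the fixed field of $\langle G_F,\tau\rangle$.
The first space has $\Qp$-dimension at least $[F:\Q]/2+1$, and the second at most $[F_0:\Q]\le[F:\Q]/2$.
This proves the claim.
Since $\Gamma$ is torsion-free, $\bigcup_\tau\ker\psi_\tau$ is a closed null set in $G_F$.

Let $v\in\mathcal{B}$ with partner $v'$, and let $g\in G_F$ be a Frobenius element at a prime $\mathfrak{L}$ of $\overline{\Q}$ above $v$.
Then $v'$ lies below $\tau^{-1}\mathfrak{L}$ for one of our representatives $\tau$.
As both primes have degree one, $\tau^{-1}g\tau$ lies in $G_F$ and is a Frobenius element above $v'$.
The elements $\sigma_v$ and $\sigma_{v'}$ have the same nontrivial restriction to the cyclotomic $\Zp$-extension.
Since they are not independent, they are equal.
Thus $g\in\ker\psi_\tau$, and Lemma \ref{Cheb} applies.
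\end{proof}

We now prove Theorem \ref{ascent}.
Let $E\subset F$ be a CM-field of degree at least $4$.
By Lemma \ref{D}, $\tilde{F}/F$ satisfies (D).
Let $P$ consist of $S$ and the good primes of degree one outside $\mathcal{B}$.
It has density one by Proposition \ref{good} and Lemma \ref{conjugate}.

Let $v\ne v'$ be in $P\setminus S$.
If they lie above the same prime number, then $\sigma_v$ and $\sigma_{v'}$ are independent by the choice of $P$.
Otherwise their restrictions to $\tilde{E}$ are independent by Proposition \ref{indep}(ii), because a prime of $E$ of degree one differs from its complex conjugate.
By Proposition \ref{pair}, $Y_Q(\tilde{F})$ is pseudo-null for every finite $Q\subset P\setminus S$.
Both assertions follow from Proposition \ref{climb}.
\qed

\section{The case of an arbitrary base field}\label{arbitrary}

\subsection{Setting and preparation}

In this section the fields $K$ and $L$ contain $\mu_p$, and we fix an isomorphism $\mu_p\simeq\Fp$.
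Let $s(K)$ be the number of primes of $K$ above $p$, and put
\[
C(K):=\Cl_S(K)/p,\qquad r(K):=\dim C(K),\qquad b(K):=r(K)+s(K)-1.
\]
By (\ref{H2}) and (\ref{Euler}), we have $\dim H^2(G_S(K),\mu_p)=b(K)$ and $\dim V(K)=r_2(K)+1+b(K)$.

Let $\cA(K):=G_S(K)^{\rm ab}/p$, written additively.
It is the Kummer dual of $V(K)$.
Let $\rho_v\colon K_v^\times\to\cA(K)$ be the reciprocity map, so that the value of $\rho_v(x)$ at $u\in V(K)$ is the Hilbert symbol $(x,u)_v$.
For $v\notin S$ we have $\rho_v(x)=\ord_v(x)\Fr_v$, where $\Fr_v$ is the Frobenius element.
For $v\in S$, put $R_v:=\rho_v(K_v^\times)$.
Then $\cA(K)/\sum_{v\in S}R_v=C(K)$.

The group $\cA(K)$ is the quotient of the id\`ele class group by $p$th powers and by the units outside $S$.
This has the following consequence.
\begin{itemize}
\item[($*$)] If $x_v\in K_v^\times$ $(v\in S)$ and $\sum_{v\in S}\rho_v(x_v)+\sum_{v\in Q}\Fr_v=0$, then there is $\alpha\in K^\times$ with $\alpha\in x_vK_v^{\times p}$ for $v\in S$, with $\ord_v\alpha\equiv1\bmod p$ for $v\in Q$, and with $\ord_v\alpha\equiv0\bmod p$ for all other $v$.
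\end{itemize}

\begin{lem}\label{Rv}
For $v\in S$, we have $\dim R_v\ge[K_v:\Qp]/2+1$.
\end{lem}

\begin{proof}
Let $x,y\in\ker\rho_v$.
By ($*$) with $Q=\emptyset$, some $u\in V(K)$ has $v$-component $y$, and so $(x,y)_v=\rho_v(x)(u)=0$.
Thus the kernel is isotropic for the nondegenerate Hilbert pairing on $K_v^\times/K_v^{\times p}$, a space of dimension $[K_v:\Qp]+2$.
\end{proof}

For a finite extension $L/K$, the inclusion of id\`eles induces a map $\Ver\colon\cA(K)\to\cA(L)$.
It sends $\rho_v(x)$ to $\sum_{w\mid v}\rho_w(x)$, and it is dual to the norm $V(L)\to V(K)$.
Let $z(L/K)$ be the dimension of its kernel.

\begin{lem}\label{z}
Let $L/K$ be a Galois $p$-extension in which $t$ primes of $K$ outside $S$ ramify.
Then $z(L/K)\le[L:K](b(K)+2t)$.
\end{lem}

\begin{proof}
Let $\Sigma$ consist of $S$ and these $t$ primes, and let $I$ be the augmentation ideal of $\Fp[\Gal(L/K)]$.
The cokernel of the norm $H^1(G_\Sigma(L),\mu_p)\to H^1(G_\Sigma(K),\mu_p)$ embeds into $H^2(G_\Sigma(K),I\otimes\mu_p)$.
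All composition factors of $I$ are trivial, so this group has dimension at most $[L:K](b(K)+t)$ by (\ref{H2}).
Moreover, $V(L)$ has codimension at most $[L:K]t$ in $H^1(G_\Sigma(L),\mu_p)$.
Hence the norm of $V(L)$ has codimension at most $[L:K](b(K)+2t)$ in $H^1(G_\Sigma(K),\mu_p)$, and a fortiori in $V(K)$.
\end{proof}

\subsection{Extensions that preserve the rank of the class group}

\begin{lem}\label{stable}
Let $\alpha\in L^\times$, and let $Q$ be the set of primes $w\notin S$ of $L$ with $p\nmid\ord_w\alpha$.
Assume that $Q\ne\emptyset$ and that
\begin{itemize}
\item[{\rm(i)}] the primes in $Q$ generate $C(L)$;
\item[{\rm(ii)}] every linear relation among the $\rho_w(\alpha)$ $(w\in S\cup Q)$ is a multiple of the product formula $\sum_w\rho_w(\alpha)=0$.
\end{itemize}
Then $L':=L(\sqrt[p]{\alpha})$ satisfies $r(L')=r(L)$ and $s(L')=s(L)$.
\end{lem}

\begin{proof}
Put $\Sigma:=S\cup Q$.
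By (i) and (\ref{H2}), the group $H^2(G_\Sigma(L),\mu_p)$ is the hyperplane of sum zero in $\Fp^\Sigma$.
By (ii), the map $u\mapsto((\alpha,u)_w)_{w\in\Sigma}$ sends $V(L)$ onto this hyperplane.
Hence cup product with $\alpha$ maps $H^1(G_\Sigma(L),\mu_p)$ onto $H^2(G_\Sigma(L),\mu_p)$.

Let $\Delta:=\Gal(L'/L)$, let $I\subset\Fp[\Delta]$ be the augmentation ideal, and put $M:=H^2(G_\Sigma(L'),\mu_p)$.
Shapiro's lemma and right exactness give
\[
M/I^jM=H^2(G_\Sigma(L),(\Fp[\Delta]/I^j)\otimes\mu_p).
\]
Up to a nonzero scalar, cup product with $\alpha$ is the connecting map of $0\to I/I^2\to\Fp[\Delta]/I^2\to\Fp\to0$.
Its surjectivity shows that $M/I^2M\to M/IM$ is injective.
Thus $IM=0$ by Nakayama's lemma, and $\dim M=|\Sigma|-1$, where the primes are counted in $L$.
By (\ref{H2}) for $L'$, no prime of $\Sigma$ splits in $L'$, and $\Cl_\Sigma(L')/p=0$.
In particular $s(L')=s(L)$, and $C(L')$ is generated by the primes above $Q$, which are fixed by $\Delta$.

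Let $L''/L'$ be the class field of $C(L')$.
Then $\Gal(L''/L)$ is a central extension of $\Delta$ by $C(L')$, and it is split by an inertia group above $Q$.
So it is elementary abelian, and its Kummer radical $W\subset L^\times/L^{\times p}$ has dimension $r(L')+1$.

Let $c\in W$.
For $w\in S$, the completions of $L''$ and $L'$ agree, so $c\in\alpha^{t_w}L_w^{\times p}$ for some $t_w\in\Fp$.
For $w\in Q$, define $t_w$ by $\ord_wc\equiv t_w\ord_w\alpha\bmod p$.
The other valuations of $c$ are divisible by $p$.
The product formula for $c$ reads $\sum_wt_w\rho_w(\alpha)=0$, so by (ii) all $t_w$ have the same value $t$.
Then $c\alpha^{-t}$ defines an unramified extension of $L$ in which $S$ splits completely.
Therefore $\dim W\le r(L)+1$, that is, $r(L')\le r(L)$.
The opposite inequality holds because $L'/L$ is ramified, so that the norm $C(L')\to C(L)$ is surjective.
\end{proof}

\begin{prop}\label{step}
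Let $L/K$ be a Galois $p$-extension with no nontrivial subextension unramified outside $S$.
Suppose that $r(L)=r(K)=:r$ and $s(L)=s(K)=:s$.
Assume that one of the following holds for the subspaces $R_v\subset\cA(K)$:
\begin{itemize}
\item[{\rm(a)}] $L=K$, and $\dim R_v\ge s$ for all $v\in S$;
\item[{\rm(b)}] $\dim R_v\ge z(L/K)+r+s$ for all $v\in S$.
\end{itemize}
Then there is $\alpha\in K^\times$ with the following properties.
Exactly $r+1$ primes outside $S$ ramify in $K(\sqrt[p]{\alpha})/K$, they split completely in $L/K$, and $L':=L(\sqrt[p]{\alpha})$ satisfies $r(L')=r$ and $s(L')=s$.
\end{prop}

\begin{proof}
Let $Z$ be the kernel of $\Ver\colon\cA(K)\to\cA(L)$.
We choose $a_v\in R_v$ $(v\in S)$ and lifts $g_1,\dots,g_r\in\cA(K)$ of a basis of $C(K)$ so that these $r+s$ elements are linearly independent modulo $Z$.
In case (a) we have $Z=0$; choose independent $a_v$ one at a time, and take any lifts $g_i$.
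In case (b), choose all the elements one at a time.
Each may be varied in a coset of some $R_v$, and it has to avoid a subspace of dimension less than $z(L/K)+r+s$, so the choice is possible.

Put $g_0:=-\sum_va_v-\sum_{i=1}^rg_i$.
By the hypothesis on $L/K$ and Chebotarev's theorem, there are distinct primes $v_0,\dots,v_r\notin S$ that split completely in $L$ and satisfy $\Fr_{v_i}=g_i$.
By ($*$), we obtain $\alpha\in K^\times$ with $\rho_v(\alpha)=a_v$ for $v\in S$, whose valuations outside $S$ are $1$ modulo $p$ at the $v_i$ and $0$ modulo $p$ elsewhere.

We check the conditions of Lemma \ref{stable} over $L$, where $Q$ is the set of primes above the $v_i$.
The norm $C(L)\to C(K)$ is surjective, since $L/K$ has no nontrivial unramified subextension.
It is thus bijective, and (i) follows.

For (ii), fix a prime $w_*$ of $L$ above $p$, and let $v_*$ be the prime of $K$ below it.
The group $G:=\Gal(L/K)$ fixes $w_*$, because $s(L)=s(K)$.
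It suffices to prove that
\[
\Fp[(S\cup Q)\setminus\{w_*\}]\longrightarrow\cA(L),\qquad w\longmapsto\rho_w(\alpha)
\]
is injective.
This map is $G$-equivariant and $G$ is a $p$-group, so we need only check injectivity on the $G$-invariants.
These have the orbit sums as a basis, whose images are $\Ver(a_v)$ $(v\ne v_*)$ and $\Ver(g_0),\dots,\Ver(g_r)$.
They are linearly independent by construction.
\end{proof}

\subsection{Proof of Theorem \ref{base}}

Start with $K_0:=k_0(\mu_{p^j})$, $j\ge3$, which contains a CM-field of degree at least $4$.
As $j$ grows, the number of primes above $p$ stays bounded and their local degrees tend to infinity.
Fix $j$ so that all these degrees are at least $2s(K_0)$.
Put
\[
r:=r(K_0),\qquad s:=s(K_0),\qquad b:=r+s-1,\qquad n:=b+3.
\]
By Lemma \ref{Rv}, we may apply Proposition \ref{step}(a) repeatedly.
Each step preserves $r$ and $s$, and hence multiplies every local degree above $p$ by $p$.
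We reach a $p$-extension $K$ of $K_0$ with the same $r$ and $s$ and with
\[
\dim R_v\ge p^n\bigl(b+2n(r+1)\bigr)+r+s\qquad(v\in S).
\]

We next choose $\alpha_1,\dots,\alpha_n\in K^\times$ by applying Proposition \ref{step}(b) successively to the fields
\[
L_i:=K(\sqrt[p]{\alpha_1},\dots,\sqrt[p]{\alpha_i})\qquad(0\le i<n).
\]
The $r+1$ tame primes of $\alpha_{i+1}$ split in $L_i$, so the sets of tame primes of the $\alpha_i$ are disjoint.
Hence $[L_i:K]=p^i$, exactly $i(r+1)$ primes outside $S$ ramify in $L_i/K$, and every nontrivial subextension is ramified outside $S$.
With Lemma \ref{z}, this shows that the hypotheses hold at each step.
The field $L:=L_n$ satisfies $b(L)=b$.

Define
\[
F:=K(\sqrt[p]{\alpha_1\cdots\alpha_n}).
\]
Each tame prime has ramification index $p$ in both $F/K$ and $L/K$.
So $L/F$ is unramified outside $S$, with Galois group $(\Z/p\Z)^{b+2}$.
Since $F/K$ is ramified, $b(F)\ge b(K)=b$.
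By (\ref{codescent}), we have $b(L)\ge b(F')\ge b(F)$ for every $F\subset F'\subset L$.
Therefore $b(F')=b$ for all such $F'$.

The space $\Hom(G_S(F),\Fp)$ has dimension $r_2(F)+1+b$.
The characters factoring through $\Gal(\tilde{F}/F)$ form a subspace of dimension at least $r_2(F)+1$, and those factoring through $\Gal(L/F)$ form one of dimension $b+2$.
These subspaces have two independent characters in common.
Lifting them to $\Zp$, we obtain a $\Zp^2$-extension $\cK/F$ whose layers $F_i$, with $\Gal(F_i/F)\simeq(\Z/p^i\Z)^2$, satisfy $F_1\subset L$.

For $i\ge1$, put $M:=H^2(G_S(F_i),\mu_p)$, and let $I$ be the augmentation ideal of $\Fp[\Gal(F_i/F)]$.
By (\ref{codescent}), both $M/IM$ and $M_{\Gal(F_i/F_1)}$ have dimension $b$.
The augmentation ideal of $\Gal(F_i/F_1)$ lies in $I^p$, so $IM\subset I^pM$.
Hence $IM=0$ and $b(F_i)=b$.

It follows that the number of primes above $p$ in $F_i$ is bounded, so that $\cK/F$ satisfies (D).
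It also follows that $\dim Y(F_i)\le r(F_i)+s(F_i)=b+1$.
Thus $Y(\cK)=\varprojlim Y(F_i)$ is finite, and so it is pseudo-null over $\Omega(\Gal(\cK/F))$.
By Proposition \ref{climb} with $Q=\emptyset$, the field $F$ satisfies the GGC modulo $p$.
Finally, $F$ is a tower of cyclic extensions of degree $p$ over $k_0(\mu_p)$, and hence a $p$-extension of it.
This proves Theorem \ref{base}, and with it Theorem \ref{main}.
\qed

\section{The case of regular primes}\label{reg}

\begin{prop}\label{explicit}
Let $F$ be an imaginary abelian field containing $\mu_p$, with a single prime above $p$ and with class number prime to $p$.
Let $Q$ be a finite set of primes of $F$ not above $p$ such that
\begin{itemize}
\item[{\rm(a)}] no $v\in Q$ splits completely in the maximal elementary abelian $p$-extension of $F$ unramified outside $S$;
\item[{\rm(b)}] the decomposition field in $F/\Q$ of every $v\in Q$ is imaginary;
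\item[{\rm(c)}] these decomposition fields have degree at least $4$, except possibly for the primes above one prime number.
\end{itemize}
Then the GGC holds for every $p$-extension of $F$ unramified outside $S\cup Q$.
\end{prop}

\begin{proof}
The prime above $p$ is totally ramified in $\tilde{F}/F$, so (D) holds.
A Galois $p$-extension of $F$ with only one ramified prime again has class number prime to $p$ \cite[Theorem 10.4]{Washington}, so $Y(\tilde{F})=0$.

By (\ref{H2}), we have $H^2(G_S(F),\mu_p)=0$.
Hence $H^2$ vanishes on all finite subquotients of the module $T$ of \S\ref{one}, and $H^1(G_S(F),T)\to\Hom(G_S(F),\mu_p)$ is surjective.
Let $\phi$ be a Frobenius element above $v\in Q$.
By (a), some character is nontrivial at $\phi$.
A cocycle $u$ lifting it satisfies $u(\phi)\in\Omega^\times$, so $v$ is good by Lemma \ref{test}.

By (b), we have $v\ne\overline{v}$ for all $v\in Q$.
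Two primes of $Q$ above the same prime number have independent Frobenius elements by Proposition \ref{indep}(i).
For any other pair, one of the two decomposition fields is a CM-field of degree at least $4$, and Proposition \ref{indep}(ii) applies.
We conclude by Propositions \ref{pair} and \ref{climb}.
\end{proof}

We now prove Theorem \ref{regular}.
Put $F:=\Q(\mu_{mp^n})$.
It has a single prime above $p$, since $p$ generates $(\Z/m\Z)^\times$.
The fields $\Q(\mu_{12})$ and $\Q(\mu_{21})$ have class number one, and $p$ is regular, so the class number of $F$ is prime to $p$ by \cite[Theorem 10.4]{Washington}.
Let $Q$ be the set of primes of $F$ above the primes $\ell\ne p$ that ramify in $k$.
Each such $\ell$ is congruent to $1$ modulo $p$, because it ramifies in a Galois $p$-extension of $\Q$.
We check the three conditions for $v\mid\ell$.

(a) Let $f_0$ be the order of $\ell$ modulo $p^n$.
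It is a power of $p$, and $f_0>2$ because $p^n\nmid\ell^2-1$.
Hence $\ord_p(\ell^{f_0}-1)=n$.
The residue degree of $v$ is a prime-to-$p$ multiple of $f_0$, since $p^2$ does not divide the order of $(\Z/m\Z)^\times$.
So $\ord_p(Nv-1)=n$, and $v$ is inert in $F(\mu_{p^{n+1}})/F$.

(b) For odd $p$, the decomposition field contains $\Q(\mu_p)$.
For $p=2$, the group generated by $\ell$ modulo $2^n$ is cyclic of order at least $4$.
Its element of order $2$ is a square, and so it is not $-1$.
Thus complex conjugation does not lie in the decomposition group.

(c) For $p\ge5$ this follows from the proof of (b).
For $p\le3$ and $\ell\ne m$, the decomposition group is cyclic.
If $p=3$, then $\Gal(F/\Q)$ has $3$-rank $2$, so the degree of the decomposition field is divisible by $3$, and it is even by (b).
If $p=2$, then $n\ge4$ and $\Gal(F/\Q)$ has $2$-rank $3$, so the degree is divisible by $4$.

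Since $kF/F$ is a $p$-extension unramified outside $S\cup Q$, Proposition \ref{explicit} gives the theorem.
\qed

\section{Examples}\label{examples}

\begin{eg}\label{large}
Theorem \ref{ascent} applies to all the quartic and sextic fields with $X(\tilde{F})=0$ classified by Okano \cite{Okano}.
One of his examples, for $p=3$, is the cyclic field defined by $x^4-x^3+2x^2+4x+3$.

For any $F$ and $P$ as in Theorem \ref{ascent}, class field theory provides cyclic extensions $k/F$ of degree $p$, unramified outside $P$ and split above $p$, in which the number $t$ of ramified primes is arbitrarily large.
By genus theory, the $p$-rank of the class group of $k$ is at least $t-O(1)$.
Let $H$ be the Hilbert $p$-class field of $k$.
Then $X(\tilde{k})$ surjects onto the trivial module $\Gal(H\tilde{k}/\tilde{k})$, whose rank is smaller than that of $\Gal(H/k)$ by at most $[k:\Q]$.
So $X(\tilde{k})$ needs at least $t-O(1)$ generators, although it is pseudo-null.
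\end{eg}

\begin{eg}
Let $p\ge5$ be regular.
By Proposition \ref{explicit}, the GGC holds for every $p$-extension of $\Q(\mu_p)$ ramified only above $p$ and above primes $\ell$ with $\ord_p(\ell-1)=1$.
For $p=5$, this covers $\Q(\mu_5,\sqrt[5]{N})$ for every product $N$ of primes $11,31,41,61,71,\dots$ of this kind, together with all finite layers of its $5$-class field tower.
\end{eg}

\begin{eg}
Let $p=2$.
The $2$-extensions of $\Q$ are the number fields constructible by ruler and compass.
By Theorem \ref{regular}, for each such field $k$ the GGC holds for $k(\mu_{3\cdot2^n})$ for all large $n$.
The case $n=4$ shows that it holds for every constructible field that contains $\mu_{48}$ and is unramified at the primes $\ell\equiv\pm1\bmod8$.
\end{eg}

\bigskip
\noindent{\bf Questions.}
(1) For $F$ as in Theorem \ref{ascent}, is every prime of degree one not above $p$ good?
Lemma \ref{test} settles this outside a set of density zero.

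\noindent
(2) Does Theorem \ref{ascent} hold for imaginary quadratic $F$?
Our proof would then require the $p$-adic four exponentials conjecture in place of Proposition \ref{six}.

\noindent
(3) Is there a number field all of whose $p$-extensions satisfy the GGC?
For a CM-field $F$, Proposition \ref{indep} gives nothing for two primes that are both fixed by complex conjugation.

\end{document}
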